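\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}
\newcommand{\ov}{\overline}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}
\title{All Milnor invariants from the HOMFLYPT polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every Milnor $\ov{\mu}$-invariant of length $m+1\ge 3$, of any link in the $3$-sphere, is an alternating sum of the coefficients of $(1-t^2)^m$ in the HOMFLYPT polynomials $P_0$ of knots obtained from the link by band sums (after taking parallel copies, if indices repeat). The earlier formulas of Meilhan--Yasuhara and Kotorii--Yasuhara reach length $2k+2$, and require all invariants of length at most $k$ to vanish. We also express every integer-valued Milnor invariant of a string link exactly in terms of $P_0$, again with no hypothesis.
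\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
The $\ov{\mu}$-invariants of J.~Milnor \cite{Milnor,Milnor2} are higher order linking numbers of an ordered, oriented link $L$ in $S^3$. There is one invariant $\ov{\mu}_L(I)$ for each sequence $I$ of labels of components, and the number of terms of $I$ is its \emph{length}. It is a residue class modulo an integer $\Delta_L(I)\ge 0$, the greatest common divisor of certain invariants of smaller length. For a string link $\si$ there is no such indeterminacy, and one obtains integers $\mu_\si(I)$ \cite{HL}. Definitions are recalled in Section~\ref{sec:milnor}.

Let $P_0(K;t)$ be the coefficient of $z^0$ in the HOMFLYPT polynomial $P(K;t,z)$ of a knot $K$. It belongs to $\Z[t^{\pm2}]$, so its expansion at $t=1$,
\[ P_0(K;t)=\sum_{l\ge0}p_l(K)\,(1-t^2)^l, \]
has integer coefficients. We prove that these integers compute all Milnor invariants of all links.

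We begin with sequences without repetition, and use the band sums of J.-B.~Meilhan and A.~Yasuhara \cite{MY}. Let $L=L_1\cup\dots\cup L_n$, and let $I=i_1\dots i_r$ consist of distinct indices. An \emph{$I$-fusion disk} is an embedded oriented $2r$-gon $B_I$ which meets $L$ exactly along $r$ non-adjacent edges. These edges lie in $L_{i_1},\dots,L_{i_r}$, in this order along $\partial B_I$, and on them the orientations of $L$ and $\partial B_I$ disagree. For a subsequence $J$ of $I$, the knot $L_J$ is the union of $\partial B_I$ and the components $L_j$, $j\in J$, with the interiors of their common edges removed. Thus $L_\emptyset$ is the unknot.

\begin{theorem}\label{thm:main}
Let $L$ be any link in $S^3$ and $I$ a sequence of $m+1\ge3$ distinct indices. For any $I$-fusion disk,
\[ \ov{\mu}_L(I)\equiv\sum_{J<I}(-1)^{|J|}\,p_m(L_J)\pmod{\Delta_L(I)}, \]
where $J$ ranges over the subsequences of $I$. Moreover, for $l<m$, the integer $\sum_{J<I}(-1)^{|J|}p_l(L_J)$ is divisible by $\Delta_L(I)^{m+1-l}$.
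\end{theorem}

A formula of this kind for length $3$ was found by M.~Polyak \cite{P1}. To describe later work, let $F$ stand for $P_0$ or $\log P_0$, and set
\[ S_F=\frac{(-1)^m}{m!\,2^m}\sum_{J<I}(-1)^{|J|}\,\frac{d^m}{dt^m}F(L_J;t)\Big|_{t=1}. \]
Suppose that the invariants of $L$ without repeated indices vanish in length $\le k$. Meilhan and Yasuhara \cite{MY} proved that $\ov{\mu}_L(I)$ is given by $S_{P_0}$ in length $k+1$, and by $S_{\log P_0}$ in length at most $2k+1$ (see Remark~\ref{rem:sign} for the sign). They also observed that $S_F$ need not be an integer in length $2k+2$. Y.~Kotorii and Yasuhara \cite{KY} reached length $2k+2$ by adding a correction term. To our knowledge, no greater length had been treated. A general expression for Milnor invariants is known in terms of the much stronger Kontsevich integral \cite{HM}.

Theorem~\ref{thm:main} needs no vanishing hypothesis, logarithm or correction term. The use of the variable $t^2$ in place of $t$ is essential, as the next result shows.

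\begin{theorem}\label{thm:derivative}
In the situation of Theorem~\ref{thm:main}, let $F$ be $P_0$ or $\log P_0$.
\begin{enumerate}
\item[(i)] If $\Delta_L(I)\not\equiv2\pmod 4$, then the rational number $S_F$ has denominator prime to $\Delta_L(I)$, and its class in $\Z/\Delta_L(I)\Z$ is $\ov{\mu}_L(I)$.
\item[(ii)] For each positive $d\equiv2\pmod4$, there is a $5$-component link with $\Delta_L(12345)=d$ and $\ov{\mu}_L(12345)=0$, for which $S_F$ is an odd integer for every fusion disk.
\end{enumerate}
\end{theorem}

For string links we can replace the congruence by an equality. Let $\si$ be a string link, oriented upwards, and let $J=j_1\dots j_r$ be a nonempty sequence of distinct indices, in any order. Put $j_0=j_r$. Delete the strings not in $J$, and stack on top the braid $\tau_J$ whose $s$th strand runs from the position of string $j_s$ to that of string $j_{s-1}$, passing over the $s'$th strand whenever $s<s'$. The closure is a knot $K_J$. Set
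\[ q_\si(J)=t^{-w}P_0(K_J;t),\qquad w=(\text{exponent sum of }\tau_J)+2\sum_{1\le s<s'\le r}\lk(\si_{j_s},\si_{j_{s'}}). \]
Define $q^\circ_\si(J)$ in the same way, after replacing string $j_r$ by a trivial string in front of all others. These Laurent polynomials take the value $1$ at $t=1$. We define rational functions $\theta_\si(J)$ recursively by
\begin{equation}\label{eq:theta}
q_\si(J)=\sum_{J=J_1\cdots J_s}\theta_\si(\ell_1\dots\ell_s)\,q_\si(J_1)\cdots q_\si(J_{s-1})\,q^\circ_\si(J_s).
\end{equation}
The sum is over all ways of writing $J$ as a concatenation of nonempty sequences, and $\ell_i$ is the last term of $J_i$. Note that $\theta_\si(J)$ occurs only in the term $s=r$, with coefficient $q_\si(j_1)\cdots q_\si(j_{r-1})$.

\begin{theorem}\label{thm:string}
For any string link $\si$ and any sequence $I$ of $m+1\ge2$ distinct indices,
\[ \mu_\si(I)=\lim_{t\to1}\frac{\theta_\si(I)}{(1-t^2)^m}. \]
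\end{theorem}

Kotorii \cite{K} used similar braid closures to obtain exact formulas in length $3$, and in length $k+2$ when the invariants of length $\le k$ vanish.

Repeated indices are handled by taking parallels, as in \cite{MY}. Suppose that $i$ occurs $r_i$ times in $I$. Let $D_I(L)$ be obtained by replacing each $L_i$ with $r_i$ zero-framed parallel copies, labelled $(i,1),\dots,(i,r_i)$. Define $D_I(\si)$ likewise, with the copies labelled from left to right. Let $D(I)$ be obtained from $I$ by replacing the $s$th occurrence of $i$ with $(i,s)$.

\begin{theorem}\label{thm:general}
Let $I$ be any sequence of $m+1\ge3$ indices, possibly with repetitions.
\begin{enumerate}
\item[(i)] For any link $L$ and any $D(I)$-fusion disk for $D_I(L)$,
\[ \ov{\mu}_L(I)\equiv\sum_{J<D(I)}(-1)^{|J|}\,p_m(D_I(L)_J)\pmod{\Delta_L(I)}. \]
\item[(ii)] For any string link $\si$, we have $\mu_\si(I)=\lim_{t\to1}\theta_{D_I(\si)}(D(I))/(1-t^2)^m$.
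\end{enumerate}
\end{theorem}

The proofs in \cite{MY,KY,K} use clasper calculus. Ours compare two skein relations. We combine the polynomials $P_0$ of the closures of a tangle into \emph{cumulants}, whose change under a crossing change is a product of two smaller cumulants. We then show that, after a change of variables, the coefficients of the Magnus expansion of a longitude obey the same rule. The second relation is a variant of Polyak's skein relation \cite{P2}, which was used in a similar way in \cite{KP} to establish Gauss diagram formulas. The algebra comes from free probability. In the case of links our cumulants are R.~Speicher's free cumulants \cite{Sp}, and \eqref{eq:theta} is an analogue of the relation between moments and the coefficients of the reciprocal $S$-transform \cite{D,Po}. No result of that theory is needed.

Section~\ref{sec:tangles} sets up tangle diagrams and their closures. The two skein relations are proved in Sections~\ref{sec:homfly} and~\ref{sec:milnor}. Section~\ref{sec:proof} contains the proofs of Theorems~\ref{thm:main} and \ref{thm:derivative}(i), and Section~\ref{sec:string} those of Theorems~\ref{thm:string} and \ref{thm:general}. We end with two examples, the first of which proves Theorem~\ref{thm:derivative}(ii).

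\begin{convention}
We write $|I|$ for the length of $I$, and $J<I$ if $J$ is a subsequence of $I$; the cases $J=\emptyset$ and $J=I$ are allowed. An increasing sequence is identified with the set of its terms. Sums over $J=J_1\cdots J_s$, and the symbols $\ell_i$, always have the meaning they have in \eqref{eq:theta}. We put $u=1-t^2$ and $\delta=t^{-1}-t=u/t$.
\end{convention}

\section{Tangle diagrams and their closures}\label{sec:tangles}
Knot diagrams are drawn on the oriented sphere $S^2$, which we split into two disks $D$ and $D'$. Two knot diagrams are \emph{equivalent}, written $\sim$, if they represent the same oriented knot and have the same writhe.

A \emph{tangle diagram} $T=T_1\cup\dots\cup T_n$ is a diagram in $D$ of $n$ oriented arcs, where $T_i$ runs from $a_i\in\partial D$ to $b_i\in\partial D$.

\begin{definition}
The diagram $T$ is \emph{admissible} if, for all $j<k$, the points $a_i$ with $i<j$ or $i\ge k$ lie in a single component of $\partial D\setminus\{b_j,b_k\}$. It is \emph{cyclic} if the endpoints occur in the order $b_1,a_1,b_2,a_2,\dots,b_n,a_n$ along $\partial D$, in one direction or the other.
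\end{definition}

Cyclic diagrams are admissible. So is a diagram of a string link, for any numbering of its strings, since an arc of $\partial D$ then contains all the $a_i$ and none of the $b_i$. Deleting arcs preserves admissibility.

\subsection{Two closures}
Let $J=j_1\dots j_r$ be nonempty and increasing, and put $j_0=j_r$. Delete the arcs of $T$ not in $J$. For $1\le s\le r$, join $b_{j_s}$ to $a_{j_{s-1}}$ by an embedded arc $e_{j_s}$ in $D'$, in such a way that $e_j$ passes over $e_{j'}$ whenever $j<j'$. We denote the resulting knot diagram by $T(J)$. An \emph{overpass} is an embedded arc in $D$ which passes over everything it crosses. Let $T[J]$ be obtained from $T(J)$ by replacing $T_{j_r}$ with an overpass having the same endpoints.

Different choices of the arcs $e_j$ and of the overpass are related by Reidemeister moves II and III. So $T(J)$ and $T[J]$ are well defined up to equivalence. If $r=1$, then $T[J]$ is an embedded circle.

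\begin{lemma}\label{lem:slide}
Let $r\ge2$. Up to equivalence, $T[J]$ depends on the point $a_{j_r}$ only through the component of $\partial D\setminus\{b_{j_1},b_{j_r}\}$ that contains it.
\end{lemma}
\begin{proof}
The union of $e_{j_1}$ and the overpass is an embedded arc in $S^2$ from $b_{j_1}$ to $b_{j_r}$. It lies over the rest of the diagram, and its interior meets $\partial D$ only at $a_{j_r}$. Sliding this point in $\partial D\setminus\{b_{j_1},b_{j_r}\}$ gives an isotopy of the arc which is fixed near its ends. This changes the diagram by Reidemeister moves II and III only.
\end{proof}

If $T$ is cyclic, then all the arcs $e_j$ and the overpass can be drawn along $\partial D$ without crossings. Hence
\begin{equation}\label{eq:cyclic}
T[Jk]\sim T(J)\qquad\text{if $T$ is cyclic, $J\ne\emptyset$ and $Jk$ is increasing.}
\end{equation}

\subsection{Smoothing a crossing}\label{sec:smoothing}
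Let $T^+$ and $T^-$ be admissible diagrams with $n$ arcs which differ at a single crossing between the $k$th and the $n$th arc, where $k<n$. The crossing is positive in $T^+$ and negative in $T^-$. Its oriented smoothing turns these two arcs into an arc $T'_k$ from $a_n$ to $b_k$ and an arc $T''_n$ from $a_k$ to $b_n$. Set
\[ T'=T_1\cup\dots\cup T_{k-1}\cup T'_k,\qquad T''=T_{k+1}\cup\dots\cup T_{n-1}\cup T''_n. \]
These diagrams are indexed by $I'=1\dots k$ and $I''=(k+1)\dots n$, and each has fewer than $n$ arcs. Both are admissible. Indeed, for a pair $j<l$ of indices in $I'$, the condition for $T'$ involves $a_n$ in place of $a_k$, and $n\ge l$. For a pair $j<l$ in $I''$, the condition for $T''$ involves $a_k$ in place of $a_n$, and $k<j$.

\begin{lemma}\label{lem:smoothing}
\begin{enumerate}
\item We have $T^+[J]\sim T^-[J]$ for all $J$. This diagram is equivalent to $T'[J]$ if $J<I'$, and to $T''[J]$ if $J<I''$.
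\item Let $J'<I'$ end with $k$ and let $J''<I''$ end with $n$. Smoothing the distinguished crossing of $T^\pm(J'J'')$ gives a link diagram with two components, $T'(J')$ and $T''(J'')$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The $n$th arc of $T^\pm$ is never part of $T^\pm[J]$, which gives the first claim. The diagram $T'[J]$ can differ from $T^\pm[J]$ only if $J$ ends with $k$ and $|J|\ge2$. The overpass then starts at $a_n$ instead of $a_k$. By admissibility, these points lie in the same component of $\partial D\setminus\{b_{j_1},b_k\}$, so Lemma~\ref{lem:slide} applies. For $T''$ the same argument applies with $\{b_{j_1},b_n\}$, since $k<j_1$.

(2) One component follows $T'_k$ from $a_n$ to $b_k$, runs through the other arcs of $J'$ in decreasing order, and returns to $a_n$. The other follows $T''_n$ from $a_k$ to $b_n$, runs through the other arcs of $J''$ in decreasing order, and returns to $a_k$. Their parts in $D'$ are the arcs $e_j$ with $j\in J'$ and $j\in J''$ respectively, and these are layered as required.
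\end{proof}

\section{The HOMFLYPT polynomial}\label{sec:homfly}
We normalize $P(L;t,z)$ to be $1$ on the unknot and to satisfy
\[ t^{-1}P(L_+)-tP(L_-)=zP(L_0) \]
for each skein triple. We use the following standard facts \cite{LM}. For a knot, $P_0$ lies in $\Z[t^{\pm2}]$, equals $1$ at $t=1$, does not depend on the orientation, and is multiplicative under connected sum. For a $2$-component link $K_1\cup K_2$, the coefficient of $z^{-1}$ in $P$ is
\[ t^{2\lk(K_1,K_2)}\,\delta\,P_0(K_1)P_0(K_2), \]
see \cite[Prop.~22]{LM}.

For a knot diagram $K$ of writhe $w(K)$, put $\langle K\rangle=t^{-w(K)}P_0(K;t)$. If $(K_+,K_-,K_1\cup K_2)$ is a skein triple of diagrams, then $w(K_\pm)=w(K_1)+w(K_2)+2\lk(K_1,K_2)\pm1$. Therefore
\begin{equation}\label{eq:skein}
\langle K_+\rangle-\langle K_-\rangle=\delta\,\langle K_1\rangle\langle K_2\rangle .
\end{equation}

Let $T$ be admissible and $J$ nonempty and increasing. Set $q_T(J)=\langle T(J)\rangle$ and $q_T^\circ(J)=\langle T[J]\rangle$. Write $B\preceq J$ if $B$ is a subsequence of $J$ with the same last term. In this case, cutting $J$ after each term of $B$ gives $J=J_1\cdots J_s$, and we put
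\[ \omega_T(J,B)=q^\circ_T(J_1)\cdots q^\circ_T(J_s). \]
Since $\omega_T(J,J)=1$, the triangular system
\begin{equation}\label{eq:kappa}
q_T(J)=\sum_{B\preceq J}\kappa_T(B)\,\omega_T(J,B)
\end{equation}
has a unique solution $\kappa_T(J)\in\Z[t^{\pm1}]$. We call these the \emph{cumulants} of $T$. Note that $\kappa_T(J)$ depends only on the arcs in $J$, and that $\kappa_T(j)=q_T(j)$.

\begin{lemma}\label{lem:kappa}
Let $n\ge2$ and $I=12\dots n$.
\begin{enumerate}
\item With the notation of Section~\ref{sec:smoothing},
\[ \kappa_{T^+}(I)-\kappa_{T^-}(I)=\delta\,\kappa_{T'}(I')\,\kappa_{T''}(I''). \]
\item If $T_n$ never passes under another arc of $T$, then $\kappa_T(I)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Lemma~\ref{lem:smoothing}(1), the functions $\omega$ of $T^+$, $T^-$, $T'$ and $T''$ agree wherever they are defined. So the differences $\eta(B)=\kappa_{T^+}(B)-\kappa_{T^-}(B)$, for $B$ ending with $n$, form the unique solution of
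\[ q_{T^+}(J)-q_{T^-}(J)=\sum_{B\preceq J}\eta(B)\,\omega(J,B)\qquad(J\text{ ending with }n). \]
If $k\notin J$, the left-hand side is zero. Otherwise write $J=J'J''$ with $J'$ ending with $k$. By \eqref{eq:skein} and Lemma~\ref{lem:smoothing}(2), the left-hand side is then
\[ \delta\,q_{T'}(J')\,q_{T''}(J'')=\sum_{B'\preceq J',\ B''\preceq J''}\delta\,\kappa_{T'}(B')\,\kappa_{T''}(B'')\,\omega(J,B'B''), \]
because $\omega(J',B')\,\omega(J'',B'')=\omega(J,B'B'')$. The sequences $B'B''$ are exactly the $B\preceq J$ which contain $k$. Hence the solution is $\eta(B)=0$ for $k\notin B$, and $\eta(B'B'')=\delta\kappa_{T'}(B')\kappa_{T''}(B'')$.

(2) Let $J$ end with $n$. The arc $T_n$ lies in a layer above the other arcs, so $T(J)$ represents the connected sum of $T(n)$ and $T[J]$. The signs of the crossings of $T_n$ with another arc add up to their algebraic intersection number in $D$, which depends only on the endpoints. So the writhes add as well, and $q_T(J)=q_T(n)q_T^\circ(J)=q_T(n)\,\omega_T(J,n)$. By uniqueness in \eqref{eq:kappa}, we get $\kappa_T(B)=0$ whenever $B$ ends with $n$ and $|B|\ge2$.
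\end{proof}

Two disjoint sets of integers \emph{cross} if there are $a<b<c<d$ with $a,c$ in one set and $b,d$ in the other. Let $NC(J)$ be the set of partitions of $J$ in which no two blocks cross.

\begin{lemma}\label{lem:nc}
If $T$ is cyclic, then $q_T(J)=\sum_{\rho\in NC(J)}\prod_{B\in\rho}\kappa_T(B)$.
\end{lemma}
\begin{proof}
By \eqref{eq:cyclic}, we have $\omega_T(J,B)=\prod_G q_T(G)$, where $G$ ranges over the maximal nonempty runs of consecutive terms of $J$ which are not in $B$. An element of $NC(J)$ consists of the block $B\preceq J$ of the last term, together with an arbitrary element of $NC(G)$ for each such $G$. The lemma follows from \eqref{eq:kappa} by induction on $|J|$.
\end{proof}

\section{Milnor invariants}\label{sec:milnor}
\subsection{Definitions}\label{sec:def}
Loops are composed from left to right, and a meridian has linking number $+1$ with its component. We write $G_r$ for the $r$th term of the lower central series of a group $G$.

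Let $G$ be the group of a link $L$, and choose a meridian $x_i$ and the corresponding longitude for each component. Modulo $G_r$, with $r$ large, the $j$th longitude is a word in the $x_i$. Let $\mu_L(i_1\dots i_mj)$ be the coefficient of $X_{i_1}\cdots X_{i_m}$ in the image of this word under the Magnus expansion $x_i\mapsto1+X_i$. Let $\Delta_L(I)$ be the greatest common divisor of the $\mu_L(J)$, where $J$ is a cyclic permutation of a proper subsequence of $I$ of length at least $2$. Milnor \cite{Milnor2} showed that $\Delta_L(I)$, and the class $\ov{\mu}_L(I)$ of $\mu_L(I)$ modulo $\Delta_L(I)$, do not depend on any of the choices.

Let $-L$ be $L$ with all orientations reversed. This inverts meridians and longitudes. Modulo monomials with a repeated variable, the effect on the expansion of a longitude is to invert it and to replace each $X_i$ by $-X_i$. So if $J$ has no repetition, $\mu_{-L}(J)-(-1)^{|J|}\mu_L(J)$ lies in the ideal generated by the $\mu_L(J')$ for proper subsequences $J'$ of length at least $2$. The same holds with $L$ and $-L$ exchanged. Hence, for $I$ without repetition,
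\begin{equation}\label{eq:reverse}
\Delta_{-L}(I)=\Delta_L(I),\qquad \ov{\mu}_{-L}(I)=(-1)^{|I|}\,\ov{\mu}_L(I).
\end{equation}

\begin{remark}\label{rem:sign}
Composing loops from right to left has the same effect on the words above, and so multiplies $\ov{\mu}_L(I)$ by $(-1)^{m+1}$ when $|I|=m+1$. This turns the factor $(-1)^m$ in $S_F$, which is the one in \cite{K}, into the factor $-1$ of \cite{MY,KY}.
\end{remark}

\subsection{Tangles and string links}\label{sec:tanglemu}
Milnor invariants extend to tangles \cite{P2,KP}. Let $\pi$ be the group of the complement, in the $3$-ball, of the tangle with diagram $T$, with base point above the diagram. Let $x_i$ be the Wirtinger generator at $a_i$. For a path $\gamma$, let $[\gamma]\in\pi$ be the ordered product of the Wirtinger generators of the arcs under which $\gamma$ passes, each raised to the sign of the crossing. If $\gamma$ is the part of $T_i$ from $a_i$ to some point, the Wirtinger generator at that point is $[\gamma]^{-1}x_i[\gamma]$.

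The first homology of the complement is free on the $x_i$, and its second homology is zero. By Stallings' theorem \cite{St}, the map from the free group on the $x_i$ to $\pi$ induces isomorphisms on all lower central quotients. So there is a unique homomorphism $E$, from $\pi$ to the group of series in $\Z\langle\langle X_1,\dots,X_n\rangle\rangle$ with constant term $1$, such that $E(x_i)=1+X_i$. By uniqueness, deleting $T_i$ corresponds to setting $X_i=0$.

Put $\la_j=E[T_j]$, and let $\mu_T(i_1\dots i_mj)$ be the coefficient of $X_{i_1}\cdots X_{i_m}$ in $\la_j$. Suppose that each arc has writhe zero, so that $[T_j]$ is the preferred longitude. If $T$ is a diagram of a string link $\si$, then $\mu_T(I)$ is the invariant $\mu_\si(I)$. If $T$ is cyclic, joining each $b_i$ to $a_i$ along $\partial D$ gives a link $\hat T$. The natural map from $\pi$ to the group of $\hat T$ preserves meridians and longitudes, so we may take $\mu_{\hat T}=\mu_T$ in Section~\ref{sec:def}.

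\subsection{A change of variables}
In this subsection we work in the quotient $R$ of $\Z\langle\langle X_1,\dots,X_n\rangle\rangle$ in which every monomial whose indices are not strictly increasing is set to zero. It has a basis of monomials $X_J$, with $J$ increasing. Set
\[ Y_i=\la_i^{-1}X_i\in R,\qquad Y_J=Y_{j_1}\cdots Y_{j_r}\quad(J=j_1\dots j_r). \]
Then $Y_iY_j=0$ for $i\ge j$, and $Y_J$ equals $X_J$ plus terms of higher degree. So the $Y_J$ with $J$ increasing form a second basis of $R$, with the same multiplication table. For an increasing sequence $Jk$, define
\[ c_T(Jk)=\text{the coefficient of $Y_J$ in $\la_k$}. \]
In particular $c_T(k)=1$. Setting $X_i=0$ kills $Y_i$, and sends each other $Y_j$ to the corresponding element for $T\setminus T_i$. Therefore the coefficient of $Y_J$ in $E[\gamma]$ depends only on the arcs in $J$ and on the crossings of $\gamma$ with them.

\begin{lemma}\label{lem:cmu}
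If $J$ is nonempty and $Jk$ is increasing, then
\[ c_T(Jk)=\sum_{J=J_1\cdots J_s}\mu_T(\ell_1\dots\ell_sk)\,c_T(J_1)\cdots c_T(J_s). \]
\end{lemma}
\begin{proof}
We have $X_i=\la_iY_i=\sum_B c_T(B)Y_B$, where $B$ ranges over the increasing sequences ending with $i$. Substitute this into the expansion of $\la_k$ in the $X_i$, and take the coefficient of $Y_J$.
\end{proof}

Polyak's relation \cite{P2} for the numbers $\mu$ involves a smoothing which does not respect orientations. We now adapt his argument to the numbers $c$, for which only the oriented smoothing appears.

\begin{lemma}\label{lem:c}
Let $n\ge2$ and $I=12\dots n$.
\begin{enumerate}
\item With the notation of Section~\ref{sec:smoothing},
\[ c_{T^+}(I)-c_{T^-}(I)=c_{T'}(I')\,c_{T''}(I''). \]
\item If $T_n$ never passes under another arc of $T$, then $c_T(I)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may set $X_n=0$, that is, evaluate all paths in the group of $T_1\cup\dots\cup T_{n-1}$. In case (2) we then have $\la_n=1$.

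For (1), the distinguished crossing cuts each of the $k$th and $n$th arcs into an initial and a final part. Let $A_k,Z_k$ and $A_n,Z_n$ be the images of these parts in $R$, so that $\la_k=A_kZ_k$. The Wirtinger generator of the $k$th arc at the crossing has image $g=1+A_k^{-1}X_kA_k$. The $n$th arc is the lower one at this crossing in exactly one of $T^+$ and $T^-$. So the difference $\la_n^+-\la_n^-$ of the two expansions is $A_n(g-1)Z_n$ or $A_n(1-g^{-1})Z_n$. Since $X_k^2=0$,
\[ g-1=1-g^{-1}=A_k^{-1}X_kA_k=Z_kY_kA_k. \]
In both cases, therefore,
\[ \la_n^+-\la_n^-=(A_nZ_k)\,Y_k\,(A_kZ_n)=E[T'_k]\;Y_k\;E[T''_n]. \]
The coefficient of $Y_1\cdots Y_{n-1}$ on the right is the coefficient of $Y_1\cdots Y_{k-1}$ in $E[T'_k]$ times that of $Y_{k+1}\cdots Y_{n-1}$ in $E[T''_n]$. By the observation preceding Lemma~\ref{lem:cmu}, these are $c_{T'}(I')$ and $c_{T''}(I'')$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
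All our results rest on the following comparison.

\begin{lemma}\label{lem:key}
Let $T$ be admissible and $J$ nonempty and increasing. Then $\kappa_T(J)$ is divisible by $\delta^{|J|-1}$ in $\Z[t^{\pm1}]$, and the value of the quotient at $t=1$ is $c_T(J)$.
\end{lemma}
\begin{proof}
We use induction on $n=|J|$. After deleting arcs and renumbering, we may assume that $T$ has $n$ arcs and $J=12\dots n$. For $n=1$, both values are $1$. Let $n\ge2$. If $T_n$ never passes under another arc, then $\kappa_T(J)$ and $c_T(J)$ vanish by Lemmas~\ref{lem:kappa}(2) and \ref{lem:c}(2). Any $T$ can be brought to this form by changing crossings between $T_n$ and other arcs. By Lemmas~\ref{lem:kappa}(1) and \ref{lem:c}(1), and the induction hypothesis for $T'$ and $T''$, the difference $\kappa_{T^+}(J)-\kappa_{T^-}(J)$ is divisible by
\[ \delta\cdot\delta^{k-1}\cdot\delta^{n-k-1}=\delta^{n-1}, \]
and the quotient has value $c_{T^+}(J)-c_{T^-}(J)$ at $t=1$. So the statement holds for $T^+$ if and only if it holds for $T^-$.
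\end{proof}

\subsection{From fusion disks to tangles}\label{sec:fusion}
Let $L$, $I$ and $B_I$ be as in Theorem~\ref{thm:main}. After deleting and renumbering components, we may assume that $L$ has $n=m+1$ components and $I=12\dots n$. Write $\Delta=\Delta_L(I)$ and $\lk_{ij}=\lk(L_i,L_j)$, and fix an integer $\mu$ representing $\ov{\mu}_L(I)$.

Shrink $B_I$ to a small flat disk. We obtain a diagram in which $D'$ contains only $B_I$ and $2n$ short arcs of $L$ leaving its vertices, without crossings. Let $T$ be the part of the diagram of $-L$ lying in $D$. By adding kinks, we arrange that each $T_i$ has writhe zero. Along $\partial B_I$ one meets, for $i=1,\dots,n$ in turn, the point where $L_i$ leaves $B_I$ and then the point where it returns. For $-L$ these correspond to $b_i$ and $a_i$. Thus $T$ is cyclic, $\hat T=-L$, and $T(J)$ is a diagram of $-L_J$ with writhe $2\sum_{ij<J}\lk_{ij}$. Consequently
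\begin{equation}\label{eq:Pq}
P_0(L_J)=q_T(J)\prod_{ij<J}(1-u)^{\lk_{ij}}.
\end{equation}

By \eqref{eq:reverse}, $\Delta$ divides $\mu_T(J)$ for every proper subsequence $J$ of $I$ with $|J|\ge2$, and $\mu_T(I)\equiv(-1)^n\mu$ modulo $\Delta$. Lemma~\ref{lem:cmu} then gives
\begin{equation}\label{eq:cmod}
c_T(J)\equiv0\quad(2\le|J|<n),\qquad c_T(I)\equiv(-1)^n\mu\pmod\Delta.
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:mainproof}
By \eqref{eq:Pq} and Lemma~\ref{lem:nc}, the cumulants of $T$ lie in $\Z[t^{\pm2}]\subset\Z[[u]]$. Let $\fa$ be the ideal $(\Delta,u)$ of $\Z[[u]]$. A series lies in $\fa^r$ if and only if its coefficient of $u^l$ is divisible by $\Delta^{r-l}$ for all $l<r$. So the two assertions of the theorem together say that
\begin{equation}\label{eq:goal}
\sum_{J<I}(-1)^{|J|}P_0(L_J)\equiv\mu\,u^{n-1}\pmod{\fa^n}.
\end{equation}

Each $\kappa_T(i)$ has constant term $1$. For indices $i$, for pairs $i<j$, and for $B<I$ with $|B|\ge2$, define elements of $u\Z[[u]]$ by
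\[ \alpha_i=\kappa_T(i)-1,\qquad \beta_{ij}=(1-u)^{\lk_{ij}}-1,\qquad \ve_B=\kappa_T(B)\prod_{i\in B}\kappa_T(i)^{-1}. \]
We say that these symbols have \emph{support} $\{i\}$, $\{i,j\}$ and $B$ respectively. The support of a monomial in them is the union of the supports of its factors. Lemma~\ref{lem:key} gives
\begin{equation}\label{eq:eps}
\ve_B=c_T(B)\,u^{|B|-1}+O(u^{|B|}).
\end{equation}
Since $n\ge3$, each $\lk_{ij}$ is divisible by $\Delta$. Together with \eqref{eq:cmod}, this shows that
\[ \alpha_i\in\fa,\qquad\beta_{ij}\in\fa^2,\qquad\ve_B\in\fa^{|B|}\ \ (B\ne I),\qquad \ve_I\equiv(-1)^n\mu\,u^{n-1}\pmod{\fa^n}. \]
It follows that
\begin{equation}\label{eq:support}
\text{every monomial with support $I$, other than $\ve_I$ itself, lies in $\fa^n$.}
\end{equation}
Indeed, if $\ve_I$ is not a factor, the sizes of the supports of the factors add up to at least $n$. If $\ve_I$ is a proper factor, the monomial is divisible by $u^n$.

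By \eqref{eq:Pq} and Lemma~\ref{lem:nc}, for every $J<I$ we have
\begin{equation}\label{eq:product}
P_0(L_J)=W_J\prod_{i\in J}(1+\alpha_i)\prod_{ij<J}(1+\beta_{ij}),\qquad W_J=\sum_{\mathcal F}\prod_{B\in\mathcal F}\ve_B .
\end{equation}
Here $\mathcal F$ ranges over the families, possibly empty, of pairwise disjoint and noncrossing subsets of $J$ of size at least $2$. Expand the right-hand side into monomials. The monomials for $J$ are exactly those monomials for $I$ whose support is contained in $J$. Now $\sum_{S\subset J\subset I}(-1)^{|J|}$ is $0$ for $S\ne I$, and $(-1)^n$ for $S=I$. So the left-hand side of \eqref{eq:goal} is $(-1)^n$ times the sum of the monomials with support $I$. By \eqref{eq:support}, it is congruent to $(-1)^n\ve_I\equiv\mu u^{n-1}$ modulo $\fa^n$. \qed

\subsection{Proof of Theorem \ref{thm:derivative}(i)}\label{sec:log}
Write $\sum_{J<I}(-1)^{|J|}F(L_J)=\sum_l g_lu^l$. Let $\Lambda\subset\mathbb Q$ be the ring of fractions with denominator prime to $\Delta$, so that $\Lambda/\Delta\Lambda=\Z/\Delta\Z$. We claim that
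\begin{equation}\label{eq:g}
g_m-\mu\in\Delta\Lambda,\qquad g_l\in\Delta^{m+1-l}\Lambda\quad(l<m).
\end{equation}
For $F=P_0$ this follows from Theorem~\ref{thm:main}. For $F=\log P_0$ the series is $\log Q$, where
\[ Q=\prod_{J<I}P_0(L_J)^{(-1)^{|J|}}=\prod_{J<I}W_J^{(-1)^{|J|}}. \]
The other factors in \eqref{eq:product} cancel because $n\ge3$. Regard the last product as an integral power series in indeterminates $\ve_B$. If we fix $i$ and set $\ve_B=0$ for all $B$ containing $i$, its factors cancel in pairs. So every nonconstant monomial of $Q$ has support $I$. The monomial $\ve_I$ has coefficient $(-1)^n$, and \eqref{eq:support} yields
\begin{equation}\label{eq:Q}
Q-1\equiv\mu\,u^m\pmod{\fa^{m+1}}.
\end{equation}
If $\Delta=0$, this gives \eqref{eq:g} at once. Otherwise, note that $\Delta^{r-1}/r\in\Lambda$ for all $r\ge1$, since the exponent of any prime in $r$ is at most $r-1$. We have $Q-1\in\fa^m\cap u\Z[[u]]$. So for $r\ge2$ and $l\le m$, the coefficient of $u^l$ in $(Q-1)^r/r$ lies in $\Delta^{rm-l-r+1}\Lambda$. This is contained in $\Delta^{m+1-l}\Lambda$, because $r(m-1)\ge m$. Hence \eqref{eq:g} follows from \eqref{eq:Q}.

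Now put $v=2(1-t)$, so that $u=v-v^2/4$. Then $S_F$ is the coefficient of $v^m$ in $\sum_lg_lu^l$, that is,
\begin{equation}\label{eq:S}
S_F=\sum_{l\le m}\binom{l}{m-l}\Big(-\frac14\Big)^{m-l}g_l .
\end{equation}
If $\Delta\not\equiv2\pmod4$, then $\Delta/4\in\Lambda$, and \eqref{eq:g} gives $S_F-\mu\in\Delta\Lambda$. \qed

\begin{remark}
The main theorem of \cite{MY} is recovered, for every $\Delta$, as follows. If the invariants without repetition vanish in length $\le k$, then $\ve_B=O(u^{|B|})$ for $|B|\le k$, by \eqref{eq:eps} and Lemma~\ref{lem:cmu}. If moreover $n\le2k+1$, then any two subsets of $I$ with more than $k$ elements meet. So every monomial in the $\ve_B$ with support $I$ is $O(u^{m})$. Hence $S_{\log P_0}$ is the coefficient of $u^m$ in $Q$. By \eqref{eq:Q}, this integer is congruent to $\mu$ modulo $\Delta$.
\end{remark}

\section{String links and repeated indices}\label{sec:string}
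\subsection{Proof of Theorem \ref{thm:string}}
Delete the strings not in $I$, and renumber the others, without moving them, so that $I=12\dots n$. Let $T$ be a diagram of the result in which each string has writhe zero. Then $T$ is admissible. For $J<I$, the strands of $\tau_J$ followed by the closing arcs can serve as the arcs $e_j$. So $q_\si(J)=q_T(J)$ and $q^\circ_\si(J)=q^\circ_T(J)$, and we drop the subscripts.

Put $\tilde\kappa(k)=\theta(k)$ and, for $B$ nonempty and $Bk$ increasing,
\begin{equation}\label{eq:ktheta}
\tilde\kappa(Bk)=\sum_{B=B_1\cdots B_s}\theta(\ell_1\dots\ell_sk)\,\kappa(B_1)\cdots\kappa(B_s).
\end{equation}
Let $J<I$ end with $k$. In \eqref{eq:theta}, expand the factors $q(J_1),\dots,q(J_{s-1})$ using \eqref{eq:kappa}. The resulting terms are indexed by a decomposition $J=J_1\cdots J_s$ and by sequences $B_i\preceq J_i$ for $i<s$. Equivalently, they are indexed by a sequence $C\preceq J$ and a decomposition $C=B_1\cdots B_{s-1}k$. Moreover
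\[ \omega(J_1,B_1)\cdots\omega(J_{s-1},B_{s-1})\,q^\circ(J_s)=\omega(J,C). \]
We obtain $q(J)=\sum_{C\preceq J}\tilde\kappa(C)\,\omega(J,C)$. By uniqueness in \eqref{eq:kappa}, $\tilde\kappa=\kappa$.

We now prove by induction on $|B|\ge1$ that $\theta(Bk)/u^{|B|}$ tends to $\mu_T(Bk)$ as $t\to1$. Since $|B|=s+\sum_i(|B_i|-1)$, equation \eqref{eq:ktheta} can be written
\[ \frac{\kappa(Bk)}{u^{|B|}}=\sum_{B=B_1\cdots B_s}\frac{\theta(\ell_1\dots\ell_sk)}{u^s}\prod_{i=1}^s\frac{\kappa(B_i)}{u^{|B_i|-1}}. \]
By Lemma~\ref{lem:key}, the left-hand side tends to $c_T(Bk)$. By the same lemma and the induction hypothesis, each term with $s<|B|$ tends to the corresponding term in Lemma~\ref{lem:cmu}. Hence the one remaining term, $\theta(Bk)u^{-|B|}\prod_{i\in B}\kappa(i)$, tends to $\mu_T(Bk)$. Since each $\kappa(i)$ tends to $1$, the induction is complete. Taking $Bk=I$ proves the theorem. \qed

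\subsection{Proof of Theorem \ref{thm:general}}
By \cite[Thm.~7]{Milnor2}, we have $\Delta_L(I)=\Delta_{D_I(L)}(D(I))$ and $\ov{\mu}_L(I)=\ov{\mu}_{D_I(L)}(D(I))$. So (i) follows from Theorem~\ref{thm:main}.

By Theorem~\ref{thm:string}, part (ii) reduces to the equality $\mu_\si(I)=\mu_{D_I(\si)}(D(I))$, which we check for our conventions. Take a diagram of $\si$ in which each string has writhe zero, and draw the copies parallel in the plane. The natural homomorphism from the group of $\si$ to that of $D_I(\si)$ sends the $j$th longitude to the longitude of each copy of the $j$th string. A positive meridian passes under an upward string from right to left, so $x_i$ is sent to $x_{(i,r_i)}\cdots x_{(i,1)}$. Thus $X_i$ is replaced by $\sum_sX_{(i,s)}$, plus monomials containing a product $X_{(i,s)}X_{(i,s')}$ with $s>s'$. In $D(I)$ the copies of $i$ appear in increasing order, so these extra monomials do not contribute to $\mu_{D_I(\si)}(D(I))$. The equality follows. \qed

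\subsection{Link-homotopy of string links}
Two string links are link-homotopic if and only if their Milnor invariants without repeated indices agree \cite{HL}. Theorem~\ref{thm:string} therefore extracts from $P_0$ a complete set of link-homotopy invariants.

\begin{corollary}
Two $n$-string links $\si$ and $\si'$ are link-homotopic if and only if $\theta_\si(I)-\theta_{\si'}(I)$ vanishes to order at least $|I|$ at $t=1$, for every sequence $I$ of two or more distinct indices.
\end{corollary}

The criterion in \cite[Section~6]{MY} is applied to the product of $\si$ with a concordance inverse of $\si'$. Here the invariants are computed from each string link separately.

\section{Examples}\label{sec:ex}
\subsection{Proof of Theorem \ref{thm:derivative}(ii)}
Let $L_1\cup L_3$ be a link with linking number $d$. Let $L_2\cup L_4\cup L_5$ be a link with vanishing linking numbers and triple linking number $d$. Let $L$ be their split union, and $I=12345$. Each longitude can be written in the meridians of its own split part, so $\Delta_L(I)=d$ and $\ov{\mu}_L(I)=0$.

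Choose any $I$-fusion disk, and use the notation of Section~\ref{sec:proof}. By \eqref{eq:eps} and Lemma~\ref{lem:cmu},
\[ \beta_{13}=-du+O(u^2),\qquad\ve_{13}=du+O(u^2),\qquad\ve_{245}=\pm du^2+O(u^3), \]
while $\beta_{ij}=0$ and $\ve_{ij}=O(u^2)$ for $ij\ne13$.

Consider a monomial with support $I$ which is not $O(u^4)$. It has no factor $\ve_B$ with $|B|\ge4$, and at most one with $|B|=3$. If it had none, the factors whose supports meet $\{2,4,5\}$ would each have order at least the size of their support. Their product would then have order at least $4$, or order $3$ and support $\{2,4,5\}$, and in both cases the monomial would be $O(u^4)$. So there is exactly one factor $\ve_B$ with $|B|=3$, and the two remaining indices are covered by a single factor of order one. The monomial is therefore $\beta_{13}\ve_{245}$ or $\ve_{13}\ve_{245}$.

The sets $\{1,3\}$ and $\{2,4,5\}$ cross. So only the first of these monomials occurs in \eqref{eq:product}, and it occurs once. Only the second occurs in $Q$. Its coefficient there is $1$, since setting all other $\ve_B$ to zero gives
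\[ Q=\frac{(1+\ve_{13})(1+\ve_{245})}{1+\ve_{13}+\ve_{245}}. \]
In particular $Q-1=O(u^3)$, so that $\log Q=Q-1+O(u^6)$. For both choices of $F$ we thus have $g_l=0$ for $l<3$ and $g_3=\pm d^2$. Also $g_4\in d\Z$, by \eqref{eq:goal} and \eqref{eq:Q}. Now \eqref{eq:S} gives
\[ S_F=g_4\mp3(d/2)^2, \]
which is an odd integer when $d\equiv2\pmod4$. \qed

\subsection{A pure braid}
If the strings of $\si$ are unknotted, \eqref{eq:theta} gives $\theta(ij)=q(ij)-q^\circ(ij)$ and
\[ \theta(123)=q(123)-q^\circ(123)-\theta(13)\,q^\circ(23)-\theta(23)\,q(12). \]
Let $s_1,s_2$ be the positive generators of the $3$-strand braid group, and take $\si=s_1^2s_2^2$, read upwards. Then $\tau_{123}=s_1s_2$, and $K_{123}$ is the $(2,5)$-torus knot. The knots giving $q^\circ(123)$ and $q(12)$ are trefoils. We find
\[ q(123)=3t^{-2}-2,\qquad q^\circ(123)=2t^{-2}-1,\qquad q(12)=2t^{-1}-t, \]
together with $\theta(13)=0$ and $\theta(23)=\delta$. Hence $\theta(123)=-\delta^2$, and Theorem~\ref{thm:string} gives $\mu_\si(123)=-1$. This agrees with the Magnus expansion of the third longitude, which is $x_1^{-1}x_2x_1$.

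\end{document}
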